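\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{hyp}{Assumption}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the optimality of Whittle estimation
for Gaussian fields indexed by graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using a Hilbert--Schmidt calculus for finite sections of the adjacency
operator, we give a short proof of the theorems of Espinasse, Gamboa and
Loubes on the consistency, asymptotic normality and efficiency of likelihood
estimators for Gaussian fields indexed by graphs. The spectral densities need
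only be continuous in the spectral variable.
\end{abstract}

\tableofcontents

\section*{Introduction}

The likelihood of a stationary Gaussian process involves the determinant and
the inverse of a large Toeplitz matrix. Whittle's approximation \cite{Whittle}
replaces both by simple functionals of the spectral density. For time series,
this entails no asymptotic loss (see for instance \cite{Hannan}, \cite{AzDa}).
On $\mathbb{Z}^d$ with $d\geq 2$, the boundary of the observation window
creates a bias, which can be removed by reweighting the empirical covariances
\cite{Guyon} or by tapering \cite{DK}.

Espinasse, Gamboa and Loubes \cite{EGL} carried this theory over to fields
whose covariance is a function of the adjacency operator of an amenable graph.
Their main result has two parts. The maximum likelihood estimator and three
approximations of it are strongly consistent \cite[Theorem 3.1]{EGL}, and the
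approximation with a boundary correction is asymptotically normal and efficient
\cite[Theorem 3.2]{EGL}. Their proof, the only one known to us, adapts that of
\cite{AzDa}. It uses entrywise estimates for power series in the adjacency
operator, a path expansion for the boundary correction, a large deviation
bound, comparisons in Schatten norms, and an expansion of a characteristic
function.

\vskip .1in
In this paper, these tools are replaced by one definition and two lemmas. A
sequence of matrices is given a \emph{symbol} $g$ when it approximates the
action of $g(W)$ on the observed vertices in Hilbert--Schmidt norm, where $W$
is the adjacency operator. Symbols pass through products and continuous
functions, so every matrix occurring in the four likelihoods and in the Fisher
information has a symbol that can be read off at sight. The limit behaviour of
a Gaussian quadratic form depends only on the symbol of its matrix, by a fourth
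moment bound and Lyapunov's theorem. The only estimate on the size of the
boundary concerns $W$ itself. No power series is needed, and the theorems
extend from analytic to continuous densities.

The ingredients have a long history. The calculus of symbols is a version of
Gray's asymptotic equivalence of matrices \cite{Gray} and of the F{\o}lner
approach to Szeg\H{o}'s theorem due to Arveson \cite{Arveson} and B\'edos
\cite{Bedos} (see also \cite{RS}, \cite{NP}, and \cite{GLT} for algebras of
matrix sequences with a symbol). Uniform convergence of a contrast followed by
linearization of its derivative is the classical scheme of \cite{Hannan} and
\cite{AzDa}, and indexing the periodogram by a class of functions is the point
of view of \cite{Dahlhaus}. The boundary correction and the counting argument
of Lemma \ref{l:exact} are due to \cite{EGL}. What is new is the reduction of
the whole statistical argument to this calculus.

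One hypothesis has to be made precise. In the consistency theorem, injectivity
of the parametrization must be understood modulo null sets of the spectral
measure of the graph. This is how it is used in \cite{EGL}, and we show that
the statement is false otherwise. The normality theorem needs no such proviso.

\vskip .1in
Section \ref{s:def} fixes the notation and defines symbols. Theorems
\ref{t:cons} and \ref{t:norm} are stated and derived from three lemmas in
Section \ref{s:main}. Section \ref{s:disc} checks that they contain the
theorems of \cite{EGL}, whose numbering is that of the arXiv version. The
lemmas are proved in the Appendix.

\section{Definitions and notation for spectral analysis on graphs}\label{s:def}

\subsection{Adjacency operator and finite sections}

Let $G$ be a countably infinite set and $W=(W_{ij})_{i,j\in G}$ a real
symmetric matrix. Each row of $W$ has at most $D$ non-zero entries, of modulus
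at most $1/D$. These entries define the edges of a graph, with graph distance
$d$. As an operator on $l^2(G)$, $W$ has norm at most $1$. Its spectrum is
denoted by $S\subset[-1,1]$, and $C(S)$ is the space of real continuous
functions on $S$ with the uniform norm. The spectral theorem provides finite
signed measures $\mu_{ij}=\mu_{ji}$ on $S$ such that
$$g(W)_{ij}=\int g\dd\mu_{ij},\qquad g\in C(S),$$
and each $\mu_{ii}$ is a probability measure.

Let $(G_n)_{n\geq1}$ be an increasing sequence of finite subsets of $G$, with
$m_n=\operatorname{Card}(G_n)\to\infty$. After deleting repetitions, we may
suppose that $m_n\geq n$. Let $\delta_n$ be the number of vertices of $G_n$
having a neighbor outside $G_n$, and let $\iota_n:l^2(G_n)\to l^2(G)$ be the
extension by zero. Set
$$\K_n(g)=\iota_n^*\,g(W)\,\iota_n,\qquad
\mu_n=\frac1{m_n}\sum_{i\in G_n}\mu_{ii}.$$
The eigenvalues of $\K_n(g)$ lie in $[\min g,\max g]$, and
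$\Tr\K_n(g)=m_n\int g\dd\mu_n$.

\subsection{Symbol of a sequence of matrices}

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_\HS$ for the
Hilbert--Schmidt norm. An operator $T$ defined on $l^2(G_n)$ satisfies
$\|T\|_\HS\leq\sqrt{m_n}\,\|T\|$.

\begin{defi}
A sequence of real $G_n\times G_n$ matrices $A_n$ admits $g\in C(S)$ as a
\textbf{symbol}, written $A_n\sim g$, if
$$\sup_n\|A_n\|<\infty\qquad\text{and}\qquad
\|g(W)\iota_n-\iota_nA_n\|_\HS=o(\sqrt{m_n}).$$
\end{defi}

This property is preserved when we add to $A_n$ a sequence that is bounded in
operator norm and is $o(\sqrt{m_n})$ in Hilbert--Schmidt norm. In particular,
it is preserved when we add a sequence tending to $0$ in operator norm.

\section{Convergence of the exact and approximate likelihood estimators}
\label{s:main}

\subsection{Model and assumptions}

Let $\Theta$ be a compact interval, $\theta_0$ an interior point of $\Theta$,
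and $(f_\theta)_{\theta\in\Theta}$ a family of functions on $S$, the spectral
densities. We abbreviate $f_{\theta_0}$ to $f_*$. A centered Gaussian field
with covariance $f_*(W)$ is observed on $G_n$, which gives a vector
$X_n$ with law $\mathcal N(0,\K_n(f_*))$.

\begin{hyp}\label{h:graph}
We have $\delta_n=o(m_n)$, and $\mu_n$ converges weakly to a measure $\mu$.
\end{hyp}

Since $S$ is compact, $\mu$ is a probability measure on $S$.

\begin{hyp}\label{h:model}
The function $(\theta,\lambda)\mapsto f_\theta(\lambda)$ is positive and
continuous on $\Theta\times S$. For $\theta\neq\theta_0$, we have
$\mu\{f_\theta\neq f_*\}>0$.
\end{hyp}

We recall the boundary correction of \cite{EGL}. Fix an integer $P>0$. For a
signed measure $v$, let $N_n(v)$ and $N_n^+(v)$ be the numbers of pairs $(k,l)$
with $\mu_{kl}=v$ in $G_n\times G_n$ and in $G_n\times G$ respectively. For
$i,j\in G_n$, set
$$B^{(n)}_{ij}=\begin{cases}
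N_n^+(\mu_{ij})/N_n(\mu_{ij})&\text{if } d(i,j)\leq P,\\
1&\text{otherwise,}\end{cases}
\qquad \Q_n(g)_{ij}=B^{(n)}_{ij}\,\K_n(g)_{ij}.$$
The matrix $\Q_n(g)$ is symmetric and linear in $g$.

\begin{hyp}\label{h:B}
The numbers $u_n=\max_{i,j\in G_n}|B^{(n)}_{ij}-1|$ are finite and tend to $0$.
\end{hyp}

The four log-likelihoods of \cite{EGL} have the form
$-\frac{m_n}{2}(\log 2\pi+U_n(\theta))$, where
$$U_n(\theta)=a_n(\theta)+\frac1{m_n}X_n^TA_n(\theta)X_n$$
and $a_n$, $A_n$ are given by the following table.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
\text{estimator}&a_n(\theta)&A_n(\theta)\\ \hline
\hat\theta_n&\frac1{m_n}\log\det\K_n(f_\theta)&\K_n(f_\theta)^{-1}\\
\bar\theta_n&\int\log f_\theta\dd\mu&\K_n(f_\theta)^{-1}\\
\tilde\theta_n&\int\log f_\theta\dd\mu&\K_n(1/f_\theta)\\
\theta_n^{(u)}&\int\log f_\theta\dd\mu&\Q_n(1/f_\theta)
\end{array}$$
Each estimator is any measurable choice of a minimizer of the corresponding
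$U_n$ over $\Theta$.

The last assumption serves only for asymptotic normality. Primes denote
derivatives in $\theta$, and $f_*'$ stands for $f'_{\theta_0}$.

\begin{hyp}\label{h:norm}\leavevmode
\begin{enumerate}
\item[(i)] For $n$ large enough, $N_n(\mu_{ij})\geq1$ for all $i,j\in G$ with
$d(i,j)\leq P$.
\item[(ii)] Either $f_*$ is a polynomial of degree at most $P$ (the $MA_P$
case), or every $1/f_\theta$ is such a polynomial (the $AR_P$ case).
\item[(iii)] For each $\lambda\in S$, the map $\theta\mapsto f_\theta(\lambda)$
is twice differentiable. The functions $f'_\theta$, $f''_\theta$
$(\theta\in\Theta)$ form a relatively compact subset of $C(S)$, and
$$J:=\frac12\int\Big(\frac{f_*'}{f_*}\Big)^2\dd\mu>0.$$
\item[(iv)] We have $\int(f_*'/f_*)\dd(\mu_n-\mu)=o(m_n^{-1/2})$.
\end{enumerate}
\end{hyp}

\subsection{Consistency and asymptotic efficiency}

\begin{thm}\label{t:cons}
Under Assumptions \ref{h:graph} and \ref{h:model}, the estimators
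$\hat\theta_n$, $\bar\theta_n$ and $\tilde\theta_n$ converge almost surely to
$\theta_0$. So does $\theta_n^{(u)}$ when Assumption \ref{h:B} is added.
\end{thm}

\begin{proof}
We use two lemmas, proved in Subsections \ref{ss:symb} and \ref{ss:quad} under
Assumptions \ref{h:graph} and \ref{h:model}.

\begin{lem}[Calculus of symbols]\label{l:symb}
Let $g,h\in C(S)$.
\begin{enumerate}
\item[(a)] If $A_n\sim g$ and $C_n\sim h$, then $A_nC_n\sim gh$ and
$sA_n+C_n\sim sg+h$ for $s\in\mathbb R$. The identity matrices have symbol $1$.
\item[(b)] If $A_n\sim g$ with $A_n$ symmetric, and $\varphi$ is continuous on
a compact interval containing $g(S)$ and the eigenvalues of all the $A_n$, then
$\varphi(A_n)\sim\varphi\circ g$.
\item[(c)] We have $\K_n(g)\sim g$. Under Assumption \ref{h:B}, also
$\Q_n(g)\sim g$, and $\|\Q_n(g)\|\leq C\|g\|_\infty$ with $C$ independent of
$n$ and $g$.
\item[(d)] If $A_n\sim g$, then $\frac1{m_n}\Tr A_n\to\int g\dd\mu$.
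\end{enumerate}
\end{lem}

\begin{lem}[Quadratic forms]\label{l:quad}\leavevmode
\begin{enumerate}
\item[(a)] If $A_n\sim g$ with $A_n$ symmetric, then $q_n=X_n^TA_nX_n$
satisfies
$$\frac{q_n}{m_n}\xrightarrow{\text{a.s.}}\int gf_*\dd\mu,\qquad
\frac{q_n-\E q_n}{\sqrt{m_n}}\xrightarrow{\mathcal D}
\mathcal N\Big(0,\,2\int g^2f_*^2\dd\mu\Big).$$
\item[(b)] Let $\mathcal C\subset C(S)$ be relatively compact. For
$g\in\mathcal C$, let $M_n(g)\sim g$ be symmetric, and suppose that
$\|M_n(g)-M_n(h)\|\leq C\|g-h\|_\infty$ for all $n$ and all
$g,h\in\mathcal C$. Then
$$\sup_{g\in\mathcal C}\Big|\frac1{m_n}X_n^TM_n(g)X_n-\int gf_*\dd\mu\Big|
\xrightarrow{\text{a.s.}}0.$$
\end{enumerate}
\end{lem}

We claim that, in the four cases, $U_n$ converges almost surely and uniformly
on $\Theta$ to the continuous function
$$U(\theta)=\int\Big(\log f_\theta+\frac{f_*}{f_\theta}\Big)\dd\mu.$$
Note that $\theta\mapsto f_\theta$ is continuous from $\Theta$ to $C(S)$, and
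that all the $f_\theta$ take their values in one compact subinterval of
$(0,\infty)$.

Consider first the determinant. If $\theta_n\to\theta$, then
$\|\K_n(f_{\theta_n})-\K_n(f_\theta)\|\to0$, so $\K_n(f_{\theta_n})\sim
f_\theta$. By Lemma \ref{l:symb}(b) and (d),
$$\frac1{m_n}\log\det\K_n(f_{\theta_n})=\frac1{m_n}\Tr\log\K_n(f_{\theta_n})
\longrightarrow\int\log f_\theta\dd\mu.$$
As $\Theta$ is compact and the limit is continuous, $a_n(\theta)$ converges to
$\int\log f_\theta\dd\mu$ uniformly.

For the quadratic term, apply Lemma \ref{l:quad}(b) to
$\mathcal C=\{1/f_\theta:\theta\in\Theta\}$, taking for $M_n(g)$ one of
$\K_n(g)$, $\Q_n(g)$ and $\K_n(1/g)^{-1}$. Each has symbol $g$ by Lemma
\ref{l:symb}(b) and (c). The Lipschitz bound follows from linearity for the
first two, and for the third from
$$\K_n(1/g)^{-1}-\K_n(1/h)^{-1}
=\K_n(1/g)^{-1}\,\K_n\Big(\frac{g-h}{gh}\Big)\,\K_n(1/h)^{-1}.$$
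This proves the claim.

Hence a minimizer $t_n$ of $U_n$ satisfies
$U(t_n)-U(\theta_0)\leq2\sup_\Theta|U_n-U|\to0$ almost surely. With
$r=f_*/f_\theta$, we have
$$U(\theta)-U(\theta_0)=\int(r-1-\log r)\dd\mu,$$
which is positive unless $f_\theta=f_*$ $\mu$-almost everywhere. So $\theta_0$
is the only accumulation point of $(t_n)$.
\end{proof}

\begin{thm}\label{t:norm}
Under Assumptions \ref{h:graph} to \ref{h:norm},
$$\sqrt{m_n}\,\big(\theta_n^{(u)}-\theta_0\big)\xrightarrow{\mathcal D}
\mathcal N(0,J^{-1}).$$
Moreover, the Fisher information of $X_n$ at $\theta_0$, divided by $m_n$,
tends to $J$. Thus $\theta_n^{(u)}$ is asymptotically efficient.
\end{thm}

\begin{proof}
The bias is handled by the following identity, proved in Subsection
\ref{ss:exact}.

\begin{lem}[Boundary correction]\label{l:exact}
Suppose that Assumptions \ref{h:B} and \ref{h:norm}(i) hold and that $n$ is
large enough. If $f,g\in C(S)$ and one of them is a polynomial of degree at
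most $P$, then $\Tr(\K_n(f)\Q_n(g))=\Tr\K_n(fg)$.
\end{lem}

Set $t_n=\theta_n^{(u)}$, $h_\theta=f'_\theta/f_\theta^2$,
$h_*=h_{\theta_0}$, and
$$\Delta_n(g)=\frac1{m_n}X_n^T\Q_n(g)X_n-\int gf_*\dd\mu,$$
so that $U_n(\theta)=U(\theta)+\Delta_n(1/f_\theta)$. The functional $\Delta_n$
is integration against a finite signed measure. All derivatives in $\theta$
being bounded, we may differentiate under it and under $\mu$.

By Theorem \ref{t:cons}, almost surely $t_n\to\theta_0$. So for large $n$ the
point $t_n$ is interior to $\Theta$ and $U_n'(t_n)=0$, that is,
$$\int h_{t_n}(f_{t_n}-f_*)\dd\mu=\Delta_n(h_{t_n}).$$
Since $\int h_*f_*'\dd\mu=2J$, the left side is $(t_n-\theta_0)(2J+o(1))$ by
dominated convergence. By the mean value theorem, the right side is
$\Delta_n(h_*)+(t_n-\theta_0)\Delta_n(h'_{s_n})$ for some $s_n\in\Theta$. The
functions $h'_\theta=f''_\theta/f_\theta^2-2(f'_\theta)^2/f_\theta^3$ form a
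relatively compact subset of $C(S)$, so $\Delta_n(h'_{s_n})\to0$ by Lemma
\ref{l:quad}(b). Therefore, almost surely,
\begin{equation}\label{e:lin}
(2J+o(1))\,(t_n-\theta_0)=\Delta_n(h_*).
\end{equation}

In the $MA_P$ case, $f_*$ is a polynomial of degree at most $P$. In the $AR_P$
case, so is $h_*=-(1/f_\theta)'|_{\theta=\theta_0}$ on $S$, because a
finite-dimensional space of functions is closed under pointwise limits. In both
cases, Lemma \ref{l:exact} and Assumption \ref{h:norm}(iv) give, for large $n$,
$$\E\Delta_n(h_*)=\frac1{m_n}\Tr\big(\K_n(f_*)\Q_n(h_*)\big)-\int h_*f_*\dd\mu
=\int\frac{f_*'}{f_*}\dd(\mu_n-\mu)=o(m_n^{-1/2}).$$
As $\Q_n(h_*)\sim h_*$ and $2\int h_*^2f_*^2\dd\mu=4J$, Lemma \ref{l:quad}(a)
shows that $\sqrt{m_n}\,\Delta_n(h_*)$ converges in law to $\mathcal N(0,4J)$.
The first assertion follows from \eqref{e:lin} and Slutsky's lemma.

Finally, the Fisher information of the Gaussian vector $X_n$ at $\theta_0$ is
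$$\tfrac12\Tr\Big[\big(\K_n(f_*)^{-1}\K_n(f_*')\big)^2\Big].$$
The matrix in brackets has symbol $(f_*'/f_*)^2$, and Lemma \ref{l:symb}(d)
gives the second assertion.
\end{proof}

\section{Discussion}\label{s:disc}

We first check that the hypotheses of \cite{EGL} imply ours. Assumption
\ref{h:graph} consists of their Assumptions 3.1 and 3.3, and Assumption
\ref{h:B} is their Assumption 3.5. Assumption \ref{h:norm}(i) is part of their
Assumption 3.4, and (ii) is the case distinction in their Theorem 3.2.

Their other hypotheses involve the submultiplicative norm
$\alpha(\sum a_k\lambda^k)=\sum(k+1)|a_k|$ and, for a fixed $\rho>0$, the class
$\mathcal F_\rho$ of positive analytic functions $f$ on the convex hull of $S$
with $\alpha(\log f)\leq\rho$. For such a function, $\log f$ is bounded by
$\rho$ and is $\rho$-Lipschitz on $S$. So $\mathcal F_\rho$ is equicontinuous
and relatively compact in $C(S)$.

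Their Assumption 3.2 requires that $f_\theta\in\mathcal F_\rho$, that
$f_\theta(\lambda)$ be continuous in $\theta$, and that $\theta\mapsto
f_\theta$ be injective. By equicontinuity, the first two conditions give the
first sentence of Assumption \ref{h:model}. Injectivity is discussed below.

Their Assumption 3.6 requires that $f'_\theta,f''_\theta\in\mathcal F_\rho$ and
that, for some sequence $v_n=o(m_n^{-1/2})$,
$$\Big|\int f\dd(\mu_n-\mu)\Big|\leq\alpha(f)\,v_n,\qquad f\in\mathcal F_\rho.$$
The first condition gives the compactness in (iii). It also gives
$f'_\theta>0$, hence $J>0$ and the second sentence of Assumption \ref{h:model}.
For (iv), put $w=f_*'/f_*$, so that $\alpha(w)\leq e^{2\rho}$. For small
$\varepsilon>0$ we have
$\alpha(\log(1+\varepsilon w))\leq-\log(1-\varepsilon\alpha(w))\leq\rho$.
Applying the displayed bound to $1+\varepsilon w$ yields (iv), since $\mu_n$
and $\mu$ have the same mass. Thus Theorem \ref{t:norm} contains
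\cite[Theorem 3.2]{EGL} as stated. It also allows $f'_\theta$ to change sign.

\vskip .1in
Theorem \ref{t:cons} contains \cite[Theorem 3.1]{EGL} when injectivity is
understood modulo $\mu$-null sets. The proof in \cite{EGL} uses it in this
sense, when it deduces equality of two parameters from the vanishing of the
Kullback information. For analytic densities, the two meanings agree whenever
the support of $\mu$ is infinite, by the identity theorem.

This covers every connected graph whose edge weights are at least some $c>0$.
Indeed, let $p$ be a monic polynomial of degree $r$. For each $i$ there is a
vertex $j$ at distance $r$ from $i$, and
$\int p^2\dd\mu_{ii}\geq p(W)_{ij}^2=(W^r)_{ij}^2\geq c^{2r}$. Hence
$\int p^2\dd\mu\geq c^{2r}$, and $p$ cannot vanish on the support of $\mu$.

In general, plain injectivity is not enough. Take $G=\{1,2,\dots\}$ and
$G_n=\{1,\dots,n+1\}$, with $W_{12}=W_{21}=1$ and all other entries zero. Let
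$f_\theta(\lambda)=e^{\theta\lambda}$ for $\theta\in[-1,1]$. Assumptions 3.1 to
3.3 of \cite{EGL} then hold literally, with $\rho=2$ and $\mu$ the Dirac mass
at $0$. But for every $\theta$, the coordinates $3,4,\dots$ of the field are
independent standard normal variables, independent of the first two. The laws
of the field are therefore mutually absolutely continuous, and no estimator is
consistent at two different values of the parameter.

\section{Appendix}

\subsection{The Szeg\H{o}-type lemma}\label{ss:symb}

\begin{proof}[Proof of Lemma \ref{l:symb}]
(a) Linear combinations and the identity are immediate. For products, write
$$(gh)(W)\iota_n-\iota_nA_nC_n
=g(W)\big(h(W)\iota_n-\iota_nC_n\big)+\big(g(W)\iota_n-\iota_nA_n\big)C_n.$$

(b) Choose a polynomial $p$ within $\varepsilon$ of $\varphi$ on the interval.
Then
$$\|(\varphi\circ g)(W)\iota_n-\iota_n\varphi(A_n)\|_\HS
\leq\|(p\circ g)(W)\iota_n-\iota_np(A_n)\|_\HS+2\varepsilon\sqrt{m_n}.$$
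The first term on the right is $o(\sqrt{m_n})$ by (a), and $\varepsilon$ is
arbitrary.

(c) Let $W_n=\iota_n^*W\iota_n$. The matrix $W\iota_n-\iota_nW_n$ retains only
the entries $W_{ij}$ with $i\notin G_n$ and $j\in G_n$. It has at most
$\delta_n$ non-zero columns, each of norm at most $1$. So $W_n$ has the symbol
$\lambda\mapsto\lambda$. Extending $g$ continuously to $[-1,1]$, we get
$g(W_n)\sim g$ from (b). Now any sequence $A_n\sim g$ satisfies
\begin{equation}\label{e:close}
\|\K_n(g)-A_n\|_\HS=\|\iota_n^*(g(W)\iota_n-\iota_nA_n)\|_\HS=o(\sqrt{m_n}).
\end{equation}
Taking $A_n=g(W_n)$ shows that $\K_n(g)\sim g$.

The symmetric matrix $\Q_n(g)-\K_n(g)$ has at most $R=1+D+\dots+D^P$ non-zero
entries in each row, all bounded by $u_n\|g\|_\infty$. Its operator norm is
thus at most $Ru_n\|g\|_\infty$, which gives both statements about $\Q_n$.

(d) By the Cauchy--Schwarz inequality and \eqref{e:close},
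$\Tr A_n=\Tr\K_n(g)+o(m_n)$. Moreover
$\frac1{m_n}\Tr\K_n(g)=\int g\dd\mu_n\to\int g\dd\mu$.
\end{proof}

\subsection{The lemma on quadratic forms}\label{ss:quad}

\begin{proof}[Proof of Lemma \ref{l:quad}]
(a) By Lemma \ref{l:symb}, the symmetric matrix
$\K_n(f_*)^{1/2}A_n\K_n(f_*)^{1/2}$ has symbol $gf_*$, and its square has
symbol $g^2f_*^2$. So its eigenvalues $\tau_{n,1},\dots,\tau_{n,m_n}$ are
bounded uniformly in $n$, and
$$\frac1{m_n}\sum_k\tau_{n,k}\to\int gf_*\dd\mu,\qquad
\frac1{m_n}\sum_k\tau_{n,k}^2\to\int g^2f_*^2\dd\mu.$$
For each $n$, $q_n$ has the law of $\sum_k\tau_{n,k}Y_k^2$, where the $Y_k$ are
independent standard normal variables. Thus $\E q_n=\sum_k\tau_{n,k}$, and
$q_n-\E q_n$ is distributed as a sum of $m_n$ independent centered variables
with variances $2\tau_{n,k}^2$ and uniformly bounded fourth moments.
Lyapunov's theorem gives the convergence in law (if the limit variance is zero,
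Chebyshev's inequality does). Also $\E(q_n-\E q_n)^4=O(m_n^2)$. Since
$m_n\geq n$,
$$\E\sum_n\Big(\frac{q_n-\E q_n}{m_n}\Big)^4<\infty,$$
so $(q_n-\E q_n)/m_n\to0$ almost surely.

(b) Take a finite $\varepsilon$-net in $\mathcal C$. The supremum over
$\mathcal C$ exceeds the maximum over the net by at most
$\varepsilon\,(CX_n^TX_n/m_n+\|f_*\|_\infty)$. By (a), almost surely the
maximum over the net tends to $0$ and $X_n^TX_n/m_n$ tends to $\int f_*\dd\mu$.
Let $\varepsilon\to0$ along a sequence.
\end{proof}

\subsection{The lemma on the boundary correction}\label{ss:exact}

\begin{proof}[Proof of Lemma \ref{l:exact}]
For a signed measure $v$, let $F(v)=\int f\dd v\int g\dd v$, so that
$F(\mu_{ij})=f(W)_{ij}\,g(W)_{ji}$. Since $f$ or $g$ is a polynomial of degree
at most $P$, this vanishes when $d(i,j)>P$. Let $V$ be the finite set of
measures $v=\mu_{ij}$ with $i\in G_n$, $j\in G$ and $F(v)\neq0$. Every pair of
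vertices carrying a measure $v\in V$ is at distance at most $P$, and
$N_n(v)\geq1$ by Assumption \ref{h:norm}(i). Grouping the pairs according to
their measure, we obtain
\begin{align*}
\Tr\big(\K_n(f)\Q_n(g)\big)
&=\sum_{i,j\in G_n}B^{(n)}_{ij}F(\mu_{ij})
=\sum_{v\in V}N_n(v)\,\frac{N_n^+(v)}{N_n(v)}\,F(v)\\
&=\sum_{i\in G_n}\sum_{j\in G}f(W)_{ij}\,g(W)_{ji}=\Tr\K_n(fg).\qedhere
\end{align*}
\end{proof}

\end{document}
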